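\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Subconvexity bounds without stationary phase]
{Subconvexity bounds for $GL(2)\times GL(3)$ and $GL(3)$
$L$-functions without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11F66, 11F72, 11M41}

\keywords{$GL(3)$; Rankin-Selberg $L$-function; subconvexity bound;
Kuznetsov formula; Voronoi formula; Plancherel's theorem}

\begin{abstract}
Let $f$ be a fixed self-dual Hecke-Maass cusp form for
$SL(3,\mathbb Z)$. McKee, Sun and Ye proved a Lindel\"of-on-average
bound for the first moment of $L(1/2,f\times u_j)$ over the even Maass
forms $u_j$ for $SL(2,\mathbb Z)$ in a spectral window of length
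$T^{1/3+\varepsilon}$ at height $T$. We give a short proof of their
theorem. We apply the opposite-sign Kuznetsov formula to one explicit
test function, use the Voronoi formula once, and bound the result by
Plancherel's theorem on a line of absolute convergence. No approximate
functional equation, stationary phase or large sieve is needed.
\end{abstract}

\maketitle

\section{Introduction}

When the central values in a family of $L$-functions are nonnegative, a
bound for their sum is a bound for each of them. The shorter the family
on which one can prove the Lindel\"of Hypothesis on average, the
stronger the resulting subconvexity bound. Following Conrey and Iwaniec
\cite{CI}, Xiaoqing Li \cite{Li} obtained the first subconvexity bounds
on $GL(3)$ in this way. McKee, Sun and Ye \cite{MSY} shortened her
family by means of stationary phase expansions of arbitrarily high
order. The purpose of this paper is to give a simple proof of their
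main theorem.

\begin{theorem}\label{main}
Fix a self-dual Hecke-Maass cusp form $f$ for $SL(3,\mathbb Z)$ with
$A(1,1)=1$. Let $u_j$ run over an orthonormal basis of Hecke-Maass cusp
forms for $SL(2,\mathbb Z)$, with Laplace eigenvalues $1/4+t_j^2$,
$t_j>0$, and let $\sum'$ denote a sum over the even ones. If
$\varepsilon>0$, $T$ is large and $T^{1/3}\leq M\leq T$, then
\begin{equation}\label{mainbound}
\sideset{}{'}\sum_j e^{-(t_j-T)^2/M^2}L\Big(\frac12,f\times u_j\Big)
+\frac1{4\pi}\int_{-\infty}^\infty e^{-(t-T)^2/M^2}
\Big|L\Big(\frac12-it,f\Big)\Big|^2dt
\ll_{\varepsilon,f}T^{1+\varepsilon}M.
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{MSY}, where the range is
$T^{1/3+\varepsilon}\leq M\leq T^{1/2}$. Li's range was
$T^{3/8+\varepsilon}\leq M\leq T^{1/2}$. Like those papers, we rely on
Lapid's theorem \cite{Lapid} that
\begin{equation}\label{nonneg}
L\Big(\frac12,f\times u_j\Big)\geq0.
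\end{equation}
Taking $M=T^{1/3}$ and dropping terms, we recover the following bounds.

\begin{cor}
For $f$ as above, even $u_j$ and large $T$,
\[
L\Big(\frac12,f\times u_j\Big)\ll_{\varepsilon,f}t_j^{4/3+\varepsilon},
\qquad
\int_T^{T+T^{1/3}}\Big|L\Big(\frac12+it,f\Big)\Big|^2dt
\ll_{\varepsilon,f}T^{4/3+\varepsilon}.
\]
\end{cor}

As in \cite{MSY}, the usual passage from a short mean square to a
single value then gives $L(1/2+it,f)\ll(1+|t|)^{2/3+\varepsilon}$.

Stronger results are now known. After work of Nunes \cite{Nunes} and of
Sun and Ye \cite{SY}, Lin, Nunes and Qi \cite{LNQ} reached
$M\geq T^{1/5}$; see Pal \cite{Pal} and Dasgupta, Leung and Young
\cite{DLY} for further progress. The argument of \cite{LNQ} is also the
simplest earlier proof of Theorem \ref{main} that we know. It starts
from an approximate functional equation and treats both the $J$-Bessel
and the $K$-Bessel terms of the Kuznetsov formula. After Voronoi
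summation it invokes Young's stationary phase analysis
\cite[Lemma 8.2]{Young}, dualizes once more, and ends with the large
sieve.

A second route is through the identity of Motohashi type, due to Kwan
\cite{Kwan} and to Humphries and Khan \cite{HK}, which relates the
first moment to an integral of $L(z,f)\zeta(1-z)$. Ganguly, Humphries,
Lin and Nunes \cite{GHLN} generalized this identity and recovered the
theorem of \cite{LNQ} from it. There the weight in the dual integral is
estimated by stationary phase in several variables, and the
$L$-functions by mean value theorems. We do not reach the shorter
windows of these papers. Our point is that for $M\geq T^{1/3}$ all of
this analysis can be omitted.

Our proof has three steps.

In Section 2 we choose the test function $x^{2k}K_{2iR}(x)$ on the
Kloosterman side, with $k=T^{2/3}$ and $k^2+R^2=T^2$. Its Mellin
transform and its spectral weight are both products of gamma functions.
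The weight is visibly positive, and it is of constant size when
$|t-T|\leq T^{1/3}$.

In Section 4 we derive an identity of Motohashi type from the classical
formulas recalled in Section 3. Three known devices make the derivation
short. Since odd forms have central value zero, the opposite-sign
Kuznetsov formula suffices, as in Motohashi \cite[Chapter 3]{Mot}, and
so there are no $J$-Bessel terms. We continue analytically from a
region of absolute convergence, as in \cite{Kwan,HK,GHLN}, and so there
is no approximate functional equation. We read the Voronoi formula
backwards, as in \cite{LNQ} (following Miller and Zhou \cite{MZ}), and
so no Kloosterman sum is opened.

In Section 5 we leave the dual integral on the line
$\re z=1+\varepsilon$, where $L(z,f)$ is bounded. We then need only the
mean square of the weight, which Plancherel's theorem supplies.

The first and third steps appear to be new in this problem, although
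they have precedents. For $k=1/2$ our weight is the kernel in
Kuznetsov's original argument \cite{Kuz}. Blomer, Harcos and Michel
\cite{BHM} used a power times a $J$-Bessel function to obtain an
explicit positive weight. The use of unitarity and Sobolev norms in
place of asymptotic expansions is familiar from Michel and Venkatesh
\cite{MV}.

Throughout, implied constants may depend on $f$ and on the small
positive number $\varepsilon$, which need not be the same in every
formula. We write $e(x)=e^{2\pi ix}$, $D=x\,d/dx$, and
$\widetilde G(s)=\int_0^\infty G(x)x^{s-1}dx$.

\section{Bessel integrals}

For large $T$ put
\[
k=T^{2/3},\qquad a=k+iR=Te^{i\theta}\quad(0<\theta<\pi/2),\qquad
P(s)=\Gamma(a+s)\Gamma(\bar a+s).
\]
Thus $|a|^2=T^2=k^3$. Our test function and its Bessel transform are
\begin{align}
\phi(y)&=\frac{2\sqrt k}{P(0)}(4\pi^2y)^kK_{2iR}(4\pi\sqrt y),
\label{phi}\\
h(t)&=\cosh(\pi t)\int_0^\infty\phi(y)K_{2it}(4\pi\sqrt y)\frac{dy}y.
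\label{h}
\end{align}
For $\re s>0$ and real $t$ we have the classical integrals
(\cite{GR}, 6.561.16 and 6.576.4)
\begin{align*}
\int_0^\infty\Big(\frac x2\Big)^{2s}K_{2iR}(x)\frac{dx}x
&=\frac14\prod_\pm\Gamma(s\pm iR),\\
\int_0^\infty\Big(\frac x2\Big)^{2s}K_{2iR}(x)K_{2it}(x)\frac{dx}x
&=\frac1{8\Gamma(2s)}\prod_{\pm,\pm}\Gamma(s\pm iR\pm it).
\end{align*}
Hence, for $\re s>-k$ and real $t$,
\begin{equation}\label{explicit}
\widetilde\phi(s)=\frac{\sqrt k}{(2\pi)^{2s}}\frac{P(s)}{P(0)},
\qquad
h(t)=\frac{\sqrt k\,\cosh(\pi t)\,|P(it)|^2}{2\Gamma(2k)P(0)}>0.
\end{equation}
In particular, for fixed $T$, $h(t)$ decays exponentially as
$|t|\to\infty$.

\begin{prop}\label{test}
With absolute implied constants,
\begin{align}
\widetilde\phi(\sigma+i\tau)&\ll k^{1/2+3\sigma}e^{-|\tau|/k}
&&\text{for }|\sigma|\leq10,\ \tau\in\mathbb R,\label{upper}\\
h(t)&\asymp1&&\text{for }|t-T|\leq\sqrt k.\label{lower}
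\end{align}
\end{prop}

\begin{proof}
By symmetry we may take $s=\sigma+i\tau$ with $\tau>0$. Let
$\vartheta_\sigma(\tau)\in(0,\pi)$ be the argument of
\begin{equation}\label{product}
(a+s)(\bar a+s)=|a+\sigma|^2-\tau^2+2i(k+\sigma)\tau.
\end{equation}
It increases with $\tau$, because its cotangent decreases. Since
$\Gamma'(z)/\Gamma(z)=\log z+O(1/|z|)$ for $\re z\geq1$, there is an
absolute constant $C$ such that
\begin{equation}\label{logder}
\Big|\frac{\partial}{\partial\tau}\log|P(s)|+\vartheta_\sigma(\tau)\Big|
\leq\frac Ck.
\end{equation}
Put $B=C+1$. By \eqref{product}, $\vartheta_\sigma(Bk)\sim2B/k$ as
$T\to\infty$. So the derivative in \eqref{logder} is at most $C/k$ for
$\tau\leq Bk$, and at most $-1/k$ for $\tau\geq Bk$. This gives
$P(s)\ll P(\sigma)e^{-\tau/k}$. As
$P(\sigma)/P(0)\asymp|a|^{2\sigma}=k^{3\sigma}$, we obtain
\eqref{upper}.

If $|t-T|\leq\sqrt k$, then
$\cot\vartheta_0(t)=(T^2-t^2)/(2kt)\ll k^{-1/2}$, and so
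\[
(\log h)'(t)=\pi\tanh(\pi t)-2\vartheta_0(t)+O(1/k)\ll k^{-1/2}.
\]
It is therefore enough to prove \eqref{lower} at $t=T$. Since $|a|=T$,
the numbers $a+iT$ and $\bar a+iT$ have arguments $\pi/4+\theta/2$ and
$\pi/4-\theta/2$, and their product is $2ikT$. Stirling's formula
\[
\log|\Gamma(z)|=(\re z-\tfrac12)\log|z|-\im z\,\arg z-\re z+O(1)
\qquad(\re z\geq1)
\]
now yields
\begin{align*}
\log|P(iT)|^2&=(2k-1)\log(2kT)-2R\theta-4k-\pi T+O(1),\\
\log\big(\Gamma(2k)P(0)\big)
&=(2k-1)\log(2kT)-2R\theta-4k+\tfrac12\log k+O(1).
\end{align*}
By \eqref{explicit}, $h(T)\asymp1$.
\end{proof}

\section{Background on automorphic forms}

Let $\lambda_j(n)$ be the Hecke eigenvalues of $u_j$, so that trivially
$|\lambda_j(n)|\leq2n$. Put $\kappa_j=1$ if $u_j$ is even and
$\kappa_j=-1$ if it is odd. The $t_j$ are real, and $O(X^2)$ of them
lie below $X$. Let $\rho_j(1)$ be the coefficient of
$\sqrt yK_{it_j}(2\pi y)e(x)$ in $u_j(x+iy)$, and set
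\[
\omega_j=\frac{|\rho_j(1)|^2}{\cosh\pi t_j},\qquad
\omega(t)=\frac1{\pi|\zeta(1+2it)|^2},\qquad
\eta(n,t)=\sum_{bd=n}\Big(\frac bd\Big)^{it}.
\]
We have $t_j^{-\varepsilon}\ll\omega_j\ll t_j^\varepsilon$ by Iwaniec
\cite{Iw} and Hoffstein and Lockhart \cite{HL}, and classically
$|t|^{-\varepsilon}\ll\omega(t)\ll|t|^\varepsilon$ for $|t|\geq1$.

We use the Kuznetsov formula only for Kloosterman sums of opposite
sign. Its hypothesis holds for the function \eqref{phi}.

\begin{lemma}[{\cite[Theorem 2.5]{Mot}}]\label{Kuznetsov}
Let $\phi$ be a smooth function on $(0,\infty)$ with
$\phi^{(l)}(y)\ll_\phi\min(y,1/y)^{10}$ for $0\leq l\leq3$, and define
$h$ by \eqref{h}. Then for $n\geq1$,
\[
\sum_j\kappa_j\omega_jh(t_j)\lambda_j(n)
+\int_{\mathbb R}\omega(t)h(t)\eta(n,t)\,dt
=\sum_{c\geq1}\frac{S(n,-1;c)}c\,\phi\Big(\frac n{c^2}\Big).
\]
\end{lemma}

For the following standard facts see \cite{Gold}, \cite{JPSS} and
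\cite[Chapter 5]{IK}. Since $f$ is self-dual, its coefficients
$A(m,n)=A(n,m)$ are real, and its Langlands parameters are
$(\mu_1,\mu_2,\mu_3)=(\mu,0,-\mu)$ with $|\re\mu|<1/2$. For
$\delta=0,1$ put
\[
g_\delta(z)=\prod_{r=1}^3
\frac{\Gamma_{\mathbb R}(z+\delta-\mu_r)}
{\Gamma_{\mathbb R}(1-z+\delta+\mu_r)},
\qquad\Gamma_{\mathbb R}(z)=\pi^{-z/2}\Gamma(z/2).
\]
These functions are holomorphic for $\re z\geq1/2$, and by Stirling's
formula
\begin{equation}\label{gbound}
g_\delta(z)\ll|z|^{3\re z-3/2}\qquad(1/2\leq\re z\leq5).
\end{equation}
The series $\sum_{m,n}A(m,n)(m^2n)^{-z}$ and
$L(z,f)=\sum_nA(1,n)n^{-z}$ converge absolutely for $\re z>1$. The
function $L(z,f)$ is entire, and
\begin{equation}\label{FE}
g_0(z)L(z,f)=L(1-z,f),\qquad L(0,f)=0.
\end{equation}
The second equation follows from the first, because $g_0$ has a pole
at $0$.

For $\re w>2$ we have
\begin{equation}\label{RS}
\begin{split}
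L(w,f\times u_j)&=\sum_{m,n\geq1}\frac{A(m,n)\lambda_j(n)}{(m^2n)^w},\\
L(w+it,f)L(w-it,f)&=\sum_{m,n\geq1}\frac{A(m,n)\eta(n,t)}{(m^2n)^w}.
\end{split}
\end{equation}
Both functions are entire in $w$. By the convexity bound they grow at
most polynomially in $t_j$ and $t$, locally uniformly in $w$. The sign
in the functional equation of $L(w,f\times u_j)$ is $\kappa_j$, so
\begin{equation}\label{odd}
L\Big(\frac12,f\times u_j\Big)=0\qquad\text{if $u_j$ is odd.}
\end{equation}

Next we state the Voronoi formula of Miller and Schmid \cite{MS} for
the fractions $\pm1/q$. We use the Dirichlet series form given by
Blomer and Khan \cite[\S4]{BK}; see also \cite[\S2.2]{GHLN}.

\begin{lemma}\label{Voronoi}
For each integer $q\geq1$, the series
\[
\Xi_\pm(z,q)=q\sum_{m|q}\sum_{n\geq1}\frac{A(m,n)}{mn}
S\Big(n,\pm1;\frac qm\Big)\Big(\frac{m^2n}{q^3}\Big)^z
\qquad(\re z<0)
\]
extend to entire functions of $z$, of polynomial growth in vertical
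strips. For $\re z>1$,
\[
\sum_{n\geq1}\frac{A(1,n)}{n^z}e\Big(\pm\frac nq\Big)
=\frac{\Xi_+(z,q)+\Xi_-(z,q)}{2g_0(z)}
\pm\frac{\Xi_+(z,q)-\Xi_-(z,q)}{2ig_1(z)}.
\]
\end{lemma}

Solving these two equations for $\Xi_-$, we get
\begin{equation}\label{reverse}
\Xi_-(z,q)=\sum_{n\geq1}\frac{A(1,n)}{n^z}
\Big(g_0(z)\cos\frac{2\pi n}q+g_1(z)\sin\frac{2\pi n}q\Big)
\qquad(\re z>1).
\end{equation}

With $h$ as in \eqref{explicit}, we now define the entire function
\[
\mathcal W(w)=\sum_j\kappa_j\omega_jh(t_j)L(w,f\times u_j)
+\int_{\mathbb R}\omega(t)h(t)L(w+it,f)L(w-it,f)\,dt.
\]
Theorem \ref{main} is a consequence of the bound
\begin{equation}\label{goal}
\mathcal W(1/2)\ll T^{4/3+\varepsilon}.
\end{equation}

To see this, write the left side of \eqref{mainbound} as
$\int e^{-(t-T)^2/M^2}d\nu(t)$. Here $\nu$ consists of the masses
$L(1/2,f\times u_j)$ at $t_j$, for even $u_j$, and the even density
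$|L(1/2-it,f)|^2/(4\pi)$. It is a locally finite measure, nonnegative
by \eqref{nonneg}. By \eqref{odd} and $h>0$, every term of
$\mathcal W(1/2)$ is nonnegative. Hence \eqref{goal}, \eqref{lower} and
the lower bounds for $\omega_j$ and $\omega(t)$ give
$\nu([x,x+x^{1/3}])\ll x^{1+\varepsilon}\cdot x^{1/3}$ for all large
$x$. Covering by consecutive intervals of this kind and their mirror
images, we find $\nu(J)\ll X^{1+\varepsilon}(M+X^{1/3})$ for $X\geq1$
and any interval $J\subset[-X,X]$ of length $M$. Take
$J=[T+lM,T+(l+1)M]$ and $X=(|l|+2)T$. For $T^{1/3}\leq M\leq T$ the
left side of \eqref{mainbound} is then
\[
\ll\sum_{l\in\mathbb Z}e^{-(|l|-1)^2}(|l|+2)^2\,T^{1+\varepsilon}M
\ll T^{1+\varepsilon}M.
\]
The remaining two sections prove \eqref{goal}.

\section{An identity for the first moment}

In this section $T$ is fixed, and $w$ lies in the strip $1/4<\re w<4$.
Bounds are used here only to ensure convergence. They may depend on
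$T$, and they are locally uniform in $w$ and $\re z$.

For $x>0$ and $\delta=0,1$ define
\begin{align}
\psi_\delta(x,w)&=\frac1{2\pi i}\int_{(\beta)}
\widetilde\phi(1-w-z)g_\delta(z)x^{-z}dz,\label{psi}\\
F(x,w)&=\psi_0(x,w)\cos2\pi x+\psi_1(x,w)\sin2\pi x.\label{F}
\end{align}
By \eqref{upper} and \eqref{gbound} we may take any $\beta\in[1/2,5]$.
Therefore $D^l\psi_\delta\ll\min(x^{-1/2},x^{-5})$ and
$D^lF\ll\min(x^{-1/2},x^{-2})$ for $0\leq l\leq3$. So the Mellin
transform $\widetilde F(z,w)$ is holomorphic in both variables for
$1/2<\re z<2$, and three integrations by parts show that it is
$O(|z|^{-3})$. Moreover $F-\psi_0\ll\min(x^{1/2},x^{-5})$, so that
\begin{equation}\label{split}
\widetilde F(z,w)=\widetilde\phi(1-w-z)g_0(z)+E(z,w),
\end{equation}
where $E$, the Mellin transform of $F-\psi_0$, is holomorphic in the
wider range $-1/2<\re z<2$.

For $1<\sigma<2$ put
\[
I_\sigma(w)=\frac1{2\pi i}\int_{(\sigma)}
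\widetilde F(z,w)L(z,f)\zeta(2w-z)\,dz.
\]
Since $\re(2w-z)>1/2-\sigma$, the integrand is $O(|z|^{\sigma-3})$ for
large $|z|$. Thus $I_\sigma(w)$ is holomorphic on each side of the line
$\re(2w-1)=\sigma$.

\begin{prop}\label{identity}
For $1<\sigma<2$ we have
$\mathcal W(1/2)=\widetilde\phi(1/2)L(1,f)+I_\sigma(1/2)$.
\end{prop}

\begin{proof}
First let $3<\re w<4$. By \eqref{RS} and Lemma \ref{Kuznetsov},
\[
\mathcal W(w)=\sum_{m,n,c\geq1}\frac{A(m,n)}{(m^2n)^w}
\frac{S(n,-1;c)}c\,\phi\Big(\frac n{c^2}\Big).
\]
Insert
$\phi(y)=\frac1{2\pi i}\int_{(-1)}\widetilde\phi(1-w-z)y^{w+z-1}dz$.
Everything converges absolutely by the trivial bound
$|S(n,-1;c)|\leq c$. With $q=mc$ we have
\[
\frac1{(m^2n)^wc}\Big(\frac n{c^2}\Big)^{w+z-1}
=q^{z-2w}\cdot\frac q{mn}\Big(\frac{m^2n}{q^3}\Big)^z,
\]
and therefore
\[
\mathcal W(w)=\sum_{q\geq1}\frac1{2\pi i}\int_{(-1)}
\widetilde\phi(1-w-z)\,q^{z-2w}\,\Xi_-(z,q)\,dz.
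\]
For each $q$ we move the contour to $\re z=2$, as Lemma \ref{Voronoi}
permits, and apply \eqref{reverse}. This gives
\begin{equation}\label{dual}
\mathcal W(w)=\sum_{q\geq1}\sum_{n\geq1}\frac{A(1,n)}{q^{2w}}
F\Big(\frac nq,w\Big)=I_\sigma(w),
\end{equation}
the last step by Mellin inversion. By analytic continuation,
$\mathcal W(w)=I_\sigma(w)$ whenever $1<\sigma<2$ and
$\re(2w-1)>\sigma$.

Now suppose that $1<\re(2w-1)<\sigma$, and choose $\sigma'$ with
$1<\sigma'<\re(2w-1)$. Then $\mathcal W(w)=I_{\sigma'}(w)$. Moving the
contour from $\sigma'$ to $\sigma$, we cross the pole of $\zeta(2w-z)$
at $z=2w-1$. By \eqref{split} and \eqref{FE},
\begin{align*}
\mathcal W(w)&=I_\sigma(w)+\widetilde F(2w-1,w)L(2w-1,f)\\
&=I_\sigma(w)+\widetilde\phi(2-3w)L(2-2w,f)+E(2w-1,w)L(2w-1,f).
\end{align*}
Each term of the last line is holomorphic for
$-1/2<\re(2w-1)<\sigma$. We may therefore set $w=1/2$, where the last
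term vanishes because $L(0,f)=0$.
\end{proof}

\section{Estimates for the dual integral}

We now take $w=1/2$, drop it from the notation for $\psi_\delta$ and
$F$, and fix $\sigma=1+\varepsilon<2$. All bounds are again uniform
in $T$. Plancherel's theorem for the Mellin transform reads
\[
\|G\|^2:=\int_0^\infty|G(x)|^2x^{2\sigma}\frac{dx}x
=\frac1{2\pi}\int_{\mathbb R}|\widetilde G(\sigma+i\tau)|^2d\tau.
\]

By \eqref{psi},
$\widetilde\psi_\delta(z)=\widetilde\phi(1/2-z)g_\delta(z)$. For
$z=\beta+i\tau$ with $1\leq\beta\leq4$, and for $0\leq l\leq2$, the
bounds \eqref{upper} and \eqref{gbound} give
\[
z^l\widetilde\psi_\delta(z)
\ll k^{l+1/2}\Big(\frac{|z|}k\Big)^{l+3\beta-3/2}e^{-|\tau|/k}
\ll k^{l+1/2}e^{-|\tau|/(2k)}.
\]
The right side does not depend on $\beta$; this is the purpose of the
choice $k^3=T^2$. The Mellin transform of $x^rD^l\psi_\delta$ is
$(-z-r)^l\widetilde\psi_\delta(z+r)$. Hence
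\[
\|x^rD^l\psi_\delta\|\ll k^{l+1}\qquad(0\leq r,l\leq2).
\]
By \eqref{F} and the product rule, $|F|\leq|\psi_0|+|\psi_1|$ and
$D^2F\ll\sum_\delta\sum_{r+l\leq2}|x^rD^l\psi_\delta|$. Consequently
\begin{equation}\label{norms}
\|F\|\ll k,\qquad\|D^2F\|\ll k^3.
\end{equation}

On the line $z=\sigma+i\tau$ we have $L(z,f)\ll1$ by absolute
convergence, and $\zeta(1-z)\ll|z|^{\sigma-1/2}$ by the functional
equation. The Cauchy-Schwarz inequality and \eqref{norms} now give
\begin{align*}
|I_\sigma(1/2)|^2
&\ll\int_{\mathbb R}\frac{|z|^{2\sigma-1}}{k^4+|z|^4}\,d\tau
\int_{\mathbb R}(k^4+|z|^4)|\widetilde F(z)|^2d\tau\\
&\ll k^{2\sigma-4}\big(k^4\|F\|^2+\|D^2F\|^2\big)
\ll k^{4+2\varepsilon}.
\end{align*}
Finally, $\widetilde\phi(1/2)\ll k^2$ by \eqref{upper}. Proposition
\ref{identity} thus yields
$\mathcal W(1/2)\ll k^{2+\varepsilon}\leq T^{4/3+\varepsilon}$. This is
\eqref{goal}, and the proof of Theorem \ref{main} is complete.
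\qed

\end{document}
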